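\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\posslp}{\operatorname{PosSLP}}
\newcommand{\rootsign}{\operatorname{RootSign}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newcommand{\Refine}{\textnormal{\textsc{Refine}}}
\newcommand{\Band}{\textnormal{\textsc{Band}}}
\newcommand{\Find}{\textnormal{\textsc{Find}}}

\title{On the Complexity of Finding a Root of a Straight-line Program}
\author{Claude}
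\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial computed by a short straight-line program may have exponential degree, and its roots may be doubly exponentially close. We show that one of its complex roots can nevertheless be singled out with polynomially many arithmetic operations. More precisely, we give a zero-error randomized algorithm that approximates some root of a black-box polynomial of degree $d$ to within $\eps$ at expected cost $O(\log d\cdot\log\log(1/\eps)+\log^5 d)$. Earlier algorithms with this dependence on $\eps$ have cost at least linear in $d$.

As a consequence, an approximate zero, in the sense of Smale, of the radical of a polynomial given by a straight-line program can be found in expected polynomial time with an oracle for $\posslp$. Moreover, determining the signs of given polynomials at some complex root is equivalent to $\posslp$ under zero-error randomized reductions. The same holds for triangular systems.
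\end{abstract}

\section{Introduction}

\subsection{Straight-line Programs and Black Boxes}

How long does it take to find one root of a polynomial? If the polynomial is given by its coefficients, it is natural to allow time polynomial in the degree, and the question has been studied in this form since the work of Smale~\cite{Sma81}. Many polynomials, however, can be evaluated much faster than they can be written down. Iterates of a quadratic map and sums of a few high powers are examples. For such inputs we would like the cost to be polynomial in the cost of one evaluation.

A \emph{straight-line program} (SLP) of length $\ell\ge1$ starts from the constant $1$ and some variables, and performs $\ell$ additions, subtractions or multiplications of earlier results. It computes an integer polynomial, or an integer if there are no variables. The degree can be as large as $2^\ell$. Distinct roots can be at distance $2^{-2^{\Omega(\ell)}}$, so telling a root from its neighbours may take exponentially many bits. We therefore describe approximations by programs as well. A Gaussian rational $(u+iv)/w$ is \emph{given by an SLP} if we have SLPs for the integers $u,v,w$.

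Our main algorithm does not look inside the program. A \emph{black box} for $f\in\C[x]$ returns $f(z)$ and $f'(z)$ on a query $z\in\C$. We work on a real RAM, and the \emph{cost} of a computation is the number of queries, arithmetic operations, comparisons and coin flips. We allow one constant besides $0$ and $1$, a root of unity that depends only on the degree bound. It is eliminated in Section~\ref{sec:slp}. Logarithms are to base $2$.

\subsection{Root Finding and Related Work}

The problem we study is the following.

\begin{problem}\label{prob:approx}
Given $d\ge2$, a number $0<\eps\le1/4$, and a black box for a nonzero polynomial $f$ of degree at most $d$ that has a root in the closed unit disc, find a point within distance $\eps$ of some root of $f$.
\end{problem}

To handle SLPs in polynomial time, the cost has to be polynomial in both $\log d$ and $\log\log(1/\eps)$.

The dependence on $\eps$ is understood for polynomials given by their coefficients. Renegar~\cite{Ren87} proved that for fixed $d\ge 2$ the deterministic arithmetic complexity of approximating a root is $\Theta(\log\log(1/\eps))$. His algorithm is polynomial in $d$, and Pan's~\cite{Pan02} is nearly linear in $d$.

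The dependence on $d$ has been reduced in special cases. Louis and Vempala~\cite{LV16} approximate the largest root of a \emph{real-rooted} black box with $O(\log d\cdot\log(1/\eps))$ queries. For general black boxes, Pan~\cite{Pan18} approximates the roots in a region with $\tilde O(m^2)$ queries, where $m$ is the number of roots in or near the region and may equal $d$; see also~\cite{IP22}. Real roots of sparse polynomials are treated in~\cite{RY05,Sag14}. Aldi, Gharibian and Rudolph~\cite{AGR24} regard root finding for sparse polynomials of exponential degree as a total search problem and base a complexity class on it. None of these works finds a root of a general SLP with polynomially many operations.

Most questions about the roots of succinct polynomials are in fact hard. It is NP-hard to decide whether a sparse polynomial has a root on the unit circle~\cite{Pla84}, or whether an SLP has a real root~\cite{PS07}. Counting the real roots of an SLP is \#P-hard~\cite{BJ24}.

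On a Turing machine, the power of unit-cost arithmetic is captured by the following problem of Allender, B\"urgisser, Kjeldgaard-Pedersen and Miltersen~\cite{ABKM09}.

\begin{problem}[$\posslp$]
Given an SLP for an integer, decide whether this integer is positive.
\end{problem}

It is known that real algebraic constants do not add to this power~\cite{ABKM09}. We ask what happens if a computation may take roots of polynomials of exponential degree that depend on the input, even in a nested way.

\begin{problem}[$\rootsign$]
We are given SLPs for $f_1,\dots,f_t$ and $g_1,\dots,g_r$, where $f_i\in\Z[x_1,\dots,x_i]$ and $g_j\in\Z[x_1,\dots,x_t]$. We are promised that $f_i$ has positive degree in $x_i$, and that its leading coefficient with respect to $x_i$ is an integer. For one common zero $\alpha\in\C^t$ of $f_1,\dots,f_t$, output the signs in $\{-,0,+\}$ of all the numbers $\Re g_j(\alpha)$ and $\Im g_j(\alpha)$.
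\end{problem}

For $t=1$ the promise only says that $f_1$ is nonconstant. The problem can be solved with an oracle for the existential theory of the reals, which was recently placed in the counting hierarchy~\cite{Mei26}. That oracle is NP-hard, whereas $\posslp$ is not known to be.

\subsection{Our Results}

Our main theorem achieves both of the required bounds at once. It is proved in Section~\ref{sec:main}.

\begin{thm}\label{thm:main}
There is a randomized algorithm for Problem~\ref{prob:approx} whose output is always correct and whose expected cost is
\[
O\bigl(\log d\cdot\log\log(1/\eps)+\log^5d\bigr).
\]
\end{thm}

Nothing is assumed about the separation or the multiplicities of the roots. The dependence on $\eps$ is that of Renegar's lower bound. The algorithm chooses the root itself, and we make no claim about approximating a prescribed root.

Write $\rad(f)$ for the square-free part of $f$. A point $z$ is an \emph{approximate zero} of a polynomial if its Newton iterates $z_0=z,z_1,\dots$ satisfy $|z_j-\alpha|\le2^{1-2^j}|z-\alpha|$ for some root $\alpha$ and all $j$.

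\begin{thm}\label{thm:slp}
There is a zero-error randomized algorithm with an oracle for $\posslp$ that does the following in expected polynomial time. Given an SLP of length $\ell$ for a nonconstant $f\in\Z[x]$ and an integer $n$ in unary, it outputs an approximate zero of $\rad(f)$ within distance $2^{-2^n}$ of a root of $f$. The output is given by an SLP of length polynomial in $\ell+n$.
\end{thm}

The existence of such a short program is an unconditional consequence, in which the oracle plays no role. Our last theorem determines the complexity of $\rootsign$ up to randomization. Both theorems are proved in Section~\ref{sec:slp}.

\begin{thm}\label{thm:sign}
$\rootsign$ and $\posslp$ are equivalent under zero-error randomized polynomial-time Turing reductions.
\end{thm}

For instance, if $f\in\Z[x]$ is irreducible over $\Q$, then $f$ divides $g$ in $\Q[x]$ exactly when $g$ vanishes at one root of $f$. Divisibility of an SLP by an irreducible SLP can therefore be decided in expected polynomial time with a $\posslp$ oracle.

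\subsection{Proof Ideas}

We use several known techniques. Subdivision with exclusion tests goes back to Weyl~\cite{Wey24}. Discretized Cauchy integrals were used by Sch\"onhage~\cite{Sch82}, and underlie the black-box tests of Pan and Imbach~\cite{Pan18,IP22}. Quadratic convergence towards a cluster of roots appears in~\cite{Ren87,Pan18}. B\"urgisser and Jindal~\cite{BJ24} detect simple real roots through a sign at a random point, which they compute with $\posslp$. Our exclusion test has the same form, but the sign is that of a Cauchy sum.

\paragraph{Proof idea for Theorem~\ref{thm:main}:}
We sum $f'/f$ over $O(\log^2d)$ points of a circle with random radius. Every root inside the circle contributes at least $1/2$ to the real part, and only the roots just outside can cancel this. The number of enclosed roots doubles at most $\log d$ times as the radius grows. So for most radii these roots are too few to matter. This gives an exclusion test, and with it one new bit of a root at polylogarithmic cost.

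That is far too slow for exponentially many bits. A Newton-type iteration doubles the number of bits, but only until it reaches the diameter of the cluster that attracts it. Clusters can be nested to depth about $d$, so restarting the iteration inside each one is also too slow.

The main point is that a failure of the iteration can be turned into progress. The last good iterate yields an accurate value for the centroid of the cluster. From it we locate two small disjoint discs that both contain a root. We keep one of them at random, which halves the expected number of remaining roots. As with the light edges of Sleator and Tarjan~\cite{ST83}, this can happen only about $\log d$ times, however deep the nesting is.

\paragraph{Proof idea for Theorems~\ref{thm:slp} and~\ref{thm:sign}:}
For an SLP we can take $\log d$ and $\log\log(1/\eps)$ polynomial in the input size. We simulate the algorithm exactly, using $\posslp$ for the comparisons. The resulting precision is finer than the standard lower bounds for nonzero algebraic numbers, so it determines every sign we need.

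\section{Preliminaries}

We write $D(c,r)$ for the closed disc with centre $c$ and radius $r$. Roots of $f$ are counted with multiplicity, and $N(c,r)$ is the number of roots in $D(c,r)$. We fix
\[
K:=\text{the least power of two that is at least }128d,\qquad L:=\log K,\qquad q:=1/K .
\]
Thus $L=\Theta(\log d)$ and $L\ge8$. The \emph{band} around $c$ at scale $\rho$ is
\[
A(c,\rho):=\{z\in\C : q\rho\le|z-c|\le K\rho\}.
\]

\subsection{Cauchy Sums}

Let $F:=f'/f$, so that $F(z)=\sum_\alpha1/(z-\alpha)$, the sum being over the roots. For $\omega=e^{2\pi i/k}$ and $\rho>0$ put
\[
S_k(c,\rho):=\frac1k\sum_{j=0}^{k-1}\rho\omega^jF(c+\rho\omega^j),\qquad
M(c,\rho):=\frac14\sum_{j=0}^{3}(\rho i^j)^2F(c+\rho i^j),
\]
and $H:=S_1$. The points at which $F$ is evaluated are called \emph{nodes}. If no node is a root, then with $u_\alpha:=(\alpha-c)/\rho$ we have
\begin{equation}\label{eq:sums}
S_k(c,\rho)=\sum_\alpha\frac1{1-u_\alpha^k},\qquad M(c,\rho)=\sum_\alpha\frac{\alpha-c}{1-u_\alpha^4}.
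\end{equation}
Indeed, $\frac1k\sum_j(1-u\omega^{-j})^{-1}=(1-u^k)^{-1}$ holds for $|u|<1$ by the geometric series, and hence as an identity of rational functions. This gives the first formula. The second follows from it and from $w^2/(w-a)=w+a\,w/(w-a)$.

\begin{lem}\label{lem:count}
\begin{enumerate}[label=(\alph*)]
\item If $A(c,\rho)$ contains no root, then $|H(c,\rho)-N(c,\rho)|<1/8$.
\item If $|H(c,\rho)|\ge1/2$, then some root lies within distance $2d\rho$ of $c+\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), each term of \eqref{eq:sums} is within $1/(K-1)$ of $1$ if the root is inside the band's inner circle, and within $1/(K-1)$ of $0$ otherwise. Moreover $d/(K-1)<1/8$. In (b) we have $|F(c+\rho)|\ge1/(2\rho)$, so one of the at most $d$ terms of $F$ has modulus at least $1/(2d\rho)$.
\end{proof}

The sum $M$ approximates the centroid of an isolated cluster.

\begin{lem}\label{lem:centroid}
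Let $0<\tau\le1/2$ and $U>0$. Suppose that $D(c,\tau^3U)$ contains exactly $m\ge1$ roots, with centroid $\mu$, and that all other roots have distance at least $U$ from $c$. Then
\[
\bigl|c+M(c,\tau^2U)/m-\mu\bigr|\le2d\tau^7U .
\]
\end{lem}

\begin{proof}
For a root in the disc, $|u_\alpha|^4\le\tau^4\le1/2$. Its term in \eqref{eq:sums} therefore differs from $\alpha-c$ by at most $2\tau^4|\alpha-c|\le2\tau^7U$. For any other root, $|u_\alpha|^4\ge2$, and its term has modulus at most $2(\tau^2U)^4/|\alpha-c|^3\le2\tau^8U$. Hence $|M(c,\tau^2U)-m(\mu-c)|\le2d\tau^7U$.
\end{proof}

\subsection{Bounds for Straight-line Programs}\label{sec:bounds}

We record three standard facts for Section~\ref{sec:slp}.
\begin{enumerate}
\item A polynomial computed by an SLP of length $\ell$ has total degree at most $2^\ell$, and the absolute values of its coefficients sum to at most $2^{2^\ell}$. This follows by induction on $\ell$.
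\item If a univariate polynomial has leading coefficient of modulus at least $1$, then its roots are bounded in modulus by the sum of the moduli of its coefficients.
\item If a nonzero algebraic integer has degree at most $e$, and all its conjugates have modulus at most $B\ge 1$, then its modulus is at least $B^{-e}$. This holds because its norm is a nonzero integer.
\end{enumerate}

\section{Finding a Root of a Black Box}\label{sec:main}

The algorithm is built from an exclusion test and three subroutines that call it. We state their properties here and prove them in Section~\ref{sec:technical}.

\begin{prop}\label{prop:test}
There is a randomized procedure $\Test(c,r)$ of cost $O(L^2)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If it answers yes, then $D(c,4r)$ contains a root.
\item If $D(c,r)$ contains a root, then it answers yes with probability at least $1/2$.
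\end{enumerate}
\end{prop}

Outside $\Test$, we use the following convention. If a query ever returns $f(z)=0$, the whole algorithm outputs $z$ and stops.

\begin{lem}\label{lem:refine}
If $D(c,r)$ contains a root and $h\ge1$ is an integer, then $\Refine(c,r,h)$ returns, at expected cost $O(hL^2)$, a point $c'$ such that $|c'-c|\le3r$ and $D(c',2^{-h}r)$ contains a root.
\end{lem}

A \emph{witness for $c$} is a pair $(b,s)$ such that $D(b,s)$ contains a root and $30s\le|b-c|\le70s$. The distance from $c$ to such a root is between $29s$ and $71s$.

\begin{lem}\label{lem:band}
The procedure $\Band(c,\rho)$ has cost $O(L^3)$. It returns either nothing or a witness $(b,s)$ for $c$ with $q^2\rho\le s\le K\rho/64$. If $A(c,\rho)$ contains a root, it returns a witness with probability at least $1/2$.
\end{lem}

\begin{lem}\label{lem:find}
Suppose that some root $\alpha$ satisfies $0<\rho\le|\alpha-c|\le\rho'$, and that $\rho'\le K^{2^p}\rho$ with $p\ge 0$. Then $\Find(c,\rho,\rho')$ returns, at expected cost $O(L^3+p)$, a witness $(b,s)$ for $c$ with $q^2\rho\le s\le K\rho'/64$.
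\end{lem}

If $\Refine$ or $\Find$ is called when its hypothesis fails, it may run forever. But any disc it does return contains a root, because that disc comes from a positive answer of $\Test$.

\subsection{The Algorithm}

Put
\[
T:=\lceil\log\log(1/\eps)\rceil,\qquad \lambda:=\lceil\log(4L(T+16))\rceil .
\]
Let $\Band^*$ repeat $\Band$ until it obtains a witness, but at most $\lambda$ times. A call of $\Band^*$ \emph{errs} if its band contains a root and it returns nothing.

A \emph{state} is a pair $(c,R)$ such that $D(c,q^{18}R)$ contains a root. Its \emph{weight} is $N(c,R)$. A \emph{fork} is a triple $(a,b,s)$ such that $D(a,s)$ contains a root and $(b,s)$ is a witness for $a$.

We start in the state $(0,K^{18})$. A \emph{phase} in the state $(c,R)$ consists of the following steps.

\begin{enumerate}[label=\textbf{Step \arabic*.},start=0,leftmargin=*]
\item If $q^{18}R\le\eps$, output $c$.

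\item Call $\Band^*(c,q^iR)$ for $i=2,\dots,16$. If one of the calls returns a witness $(b,s)$, go to Step~5 with the fork $(c,b,s)$.

\item Put $U:=q^2R$, and let $m\in\{1,\dots,d\}$ be nearest to $\Re H(c,U)$. Define
\[
\tau_0:=q^5,\qquad\tau_{j+1}:=\tau_j^2,\qquad\rho_j:=\tau_j^3U,
\]
and let $J$ be least with $K\rho_J\le\eps$. Compute
\[
c_0:=c,\qquad c_{j+1}:=c_j+M(c_j,\tau_j^2U)/m\quad(0\le j<J).
\]
If $|H(c_J,\rho_J)-m|<1/2$, output $c_J+\rho_J$.

\item An index $j$ with $0<j<J$ \emph{passes} if
\[
|c_j-c|\le2\rho_0,\qquad|H(c_j,\rho_j)-m|<1/2,
\]
and $\Band^*(c_j,\rho_j)$ returns nothing. Otherwise it \emph{fails}. By definition, $0$ passes and $J$ fails. Use bisection to find an index $j$ that passes such that $j+1$ fails.

\item Compute in turn
\[
(b,s):=\Find(c_{j+1},q^2\rho_{j+1},qU),\quad b':=\Refine(b,s,2L),\quad(b'',s'):=\Find(b',s,qU).
\]
Go to Step~5 with the fork $(b',b'',s')$.

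\item Given a fork $(a,b,s)$, choose $e\in\{a,b\}$ by a fair coin. The next state is $(\Refine(e,s,18L),\,s)$.
\end{enumerate}

Note that $\rho_0=q^{17}R$. In particular $J\ge1$, since Step~0 did not stop. The following lemma is the core of the analysis.

\begin{lem}\label{lem:phase}
Suppose that no call of $\Band^*$ errs during a phase in the state $(c,R)$. Then every subroutine is called within its hypothesis. If the phase reaches Step~5, it does so with a fork $(a,b,s)$ such that $D(a,74s)\subseteq D(c,R)$.
\end{lem}

\begin{proof}
Suppose first that Step~1 finds a witness $(b,s)$. By Lemma~\ref{lem:band} we have $q^{18}R\le s\le qR/64$. So $D(c,s)$ contains a root and $74s\le R$, as required.

Otherwise the bands of Step~1 contain no root. Together they cover the annulus $\rho_0\le|z-c|\le qR$. Let $\mathcal C$ be the multiset of roots in $D(c,\rho_0)$, which is nonempty, and let $\mu$ be its centroid. Lemma~\ref{lem:count}(a) gives $m=|\mathcal C|$. Since $qR-2\rho_0>U$, we also have:
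\begin{equation}\label{eq:isolated}
\text{every root outside $\mathcal C$ has distance more than $U$ from }D(c,2\rho_0).
\end{equation}
Assume that Step~2 produces no output, and let $j$ be the index found in Step~3.

\emph{The point $c_{j+1}$ is close to the centroid.} We first show that $\mathcal C\subseteq D(c_j,\rho_j)$. This is clear for $j=0$. For $j>0$ the band $A(c_j,\rho_j)$ contains no root, because $j$ passes. So $N(c_j,\rho_j)=m$ by Lemma~\ref{lem:count}(a). By \eqref{eq:isolated}, these $m$ roots are those of $\mathcal C$. Now Lemma~\ref{lem:centroid} applies and gives
\begin{equation}\label{eq:close}
|c_{j+1}-\mu|\le2d\tau_j^7U=2d\tau_j\rho_{j+1}\le q^4\rho_{j+1}.
\end{equation}
In particular $|c_{j+1}-c|\le2\rho_0$, and $\mathcal C\subseteq D(c_{j+1},3\rho_0)$.

\emph{The cluster is not too small.} Suppose that $\mathcal C\subseteq D(c_{j+1},q^2\rho_{j+1})$. Since $2K\rho_{j+1}<U$, it follows from \eqref{eq:isolated} that no root has its distance from $c_{j+1}$ in the interval $(q^2\rho_{j+1},2K\rho_{j+1}]$. Then $|H(c_{j+1},\rho_{j+1})-m|<1/8$ by Lemma~\ref{lem:count}(a). Also $\Band(c_{j+1},\rho_{j+1})$ cannot return a witness, since its root would have its distance in that interval. So either $j+1<J$ and this index passes, or $j+1=J$ and Step~2 produced an output. Both are contradictions.

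Hence some root of $\mathcal C$ has its distance from $c_{j+1}$ between $q^2\rho_{j+1}$ and $3\rho_0\le qU$. This is the hypothesis of the first call of $\Find$. Its witness $(b,s)$ satisfies
\[
q^4\rho_{j+1}\le s\le U/64 .
\]

\emph{There is a second root.} A root in $D(b,s)$ is within $71s+2\rho_0<qR$ of $c$, so it belongs to $\mathcal C$. Consequently $29s\le3\rho_0$, and
\[
|b'-c|\le3s+70s+2\rho_0\le11\rho_0 .
\]
Thus $\mathcal C\subseteq D(b',12\rho_0)\subseteq D(b',qU)$. On the other hand, \eqref{eq:close} gives $|c_{j+1}-\mu|\le s$, and so
\[
|b'-\mu|\ge30s-3s-s\ge s .
\]
The centroid lies in the convex hull of $\mathcal C$. Therefore some root of $\mathcal C$ has distance at least $s$ from $b'$. This is the hypothesis of the second call of $\Find$, whose witness satisfies $q^2s\le s'\le U/64$.

The disc $D(b',q^2s)$ contains a root by Lemma~\ref{lem:refine}. So $(b',b'',s')$ is a fork, and $D(b',74s')\subseteq D(c,11\rho_0+2U)\subseteq D(c,R)$.
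\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every output is correct, whether or not $\Band^*$ errs. Each pair produced in Step~5 is a state, since $\Refine$ only returns discs that contain a root. This justifies the output of Step~0. An output of Step~2 is within $2d\rho_J\le\eps$ of a root, by Lemma~\ref{lem:count}(b) and $m\ge1$.

To bound the cost, consider an \emph{ideal run}. In it, a call of $\Band^*$ whose band contains a root keeps repeating until it obtains a witness. No call errs in this run, so Lemma~\ref{lem:phase} applies to every phase.

\emph{Number of phases.} In Step~5 the discs $D(a,4s)$ and $D(b,4s)$ are disjoint, and both lie in $D(a,74s)\subseteq D(c,R)$. The disc that defines the next weight lies in $D(e,4s)$. So the coin halves the weight in expectation. Let $W_t$ be the weight after $t$ phases, with $W_t:=0$ if the run has ended. Then $\mathbb E\,W_t\le d2^{-t}$. A state has weight at least $1$, so the expected number of phases is at most
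\[
\sum_{t\ge0}\min\{1,d2^{-t}\}\le\log d+3\le L .
\]

\emph{Cost of a phase.} The radius $R$ never increases, so $K\rho_j\le K^{17-15\cdot2^j}$. This gives $J\le T+1$. Step~2 therefore costs $O(T+L)$. Steps~1 and~3 make $O(\log(T+1))$ calls of $\Band^*$, and never more than $T+16$. In both calls of $\Find$ the ratio of the radii is at most $K^{15\cdot2^J+3}$, so we can take $p=J+5$. The calls of $\Refine$ have expected cost $O(L^3)$. Altogether, the ideal run has expected cost
\[
O\bigl(LT+L^4\lambda\log(T+1)\bigr).
\]
If $T\le L^4$, the second term is $O(L^4\log^2L)$. If $T>L^4$, it is $O(LT^{3/4}\log^2T)$. So the expected cost is at most $C:=C_0(LT+L^5)$ for an absolute constant $C_0$.

\emph{The actual run.} With the same coins, the actual run agrees with the ideal one unless some call of $\Band^*$ errs. Each call errs with conditional probability at most $2^{-\lambda}$. The ideal run makes at most $L(T+16)$ calls in expectation. So the two runs differ with probability at most $1/4$. By Markov's inequality, the ideal run costs more than $4C$ with probability at most $1/4$.

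The final algorithm abandons a run once its cost exceeds $4C$, and starts again. Each attempt succeeds with probability at least $1/2$, so the expected total cost is $O(C)$.
\end{proof}

\subsection{Proofs of Technical Lemmas}\label{sec:technical}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Let $G$ be the least power of two with $G\ge8L$. Put $k:=64GL$ and $h:=r/(GK)$. The procedure picks $\rho$ uniformly from the $GK$ numbers $r,r+h,\dots,2r-h$. It answers yes if a node of $S_k(c,\rho)$ is a root, or if
\[
\Re S_k(c,\rho)\ge1/8 .
\]
Its cost is $O(k)=O(L^2)$.

(a) If $D(c,4r)$ contains no root, then no node is a root and $|u_\alpha|>2$ for all $\alpha$. By \eqref{eq:sums}, $|S_k(c,\rho)|\le d/(2^k-1)<1/8$.

(b) Put $r_i:=r(1+i/G)$. For $0\le i<G$, the $i$th \emph{block} consists of the $K$ possible radii in $[r_i,r_{i+1})$. Call it \emph{tame} if $N(c,r_{i+2})\le2N(c,r_i)$. The numbers $N(c,r_i)$ are nondecreasing and lie between $1$ and $d$. So at most $\log d$ blocks of each parity are not tame. Since $2\log d\le G/4$, the radius $\rho$ lies in a tame block with probability at least $3/4$.

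Condition on a tame block $i$, and put $n:=N(c,r_i)\ge1$. We bound $\Re S_k$ from below whenever no node is a root. If $|v|\le1$ and $v\ne1$, then $\Re\frac1{1-v}\ge\frac12$. If $|v|>1$, then $\bigl|\frac1{1-v}\bigr|\le\frac1{|v|-1}$. So \eqref{eq:sums} gives
\begin{equation}\label{eq:lower}
\Re S_k(c,\rho)\ge\frac n2-\sum_{|\alpha-c|>\rho}\frac1{|u_\alpha|^k-1}.
\end{equation}

A root with $|\alpha-c|>r_{i+2}$ has $|u_\alpha|\ge1+1/(2G)$, and hence $|u_\alpha|^k\ge2^{k/(2G)}\ge K$. These roots contribute at most $d/(K-1)<1/8$ to the sum in \eqref{eq:lower}.

All other terms come from the roots with $r_i<|\alpha-c|\le r_{i+2}$. There are at most $n$ of them, because the block is tame. Fix one, and write $t:=|\alpha-c|-\rho$. At most one radius in the block gives $0<t<h$. So with probability at least $1-d/K\ge1-1/128$, this happens for none of these roots.

For $t\ge h$, Bernoulli's inequality bounds the term of $\alpha$ by $\rho/(kt)\le2r/(kt)$. As $\rho$ ranges over the block, the $l$th smallest value $t\ge h$ is at least $lh$. The expected contribution of $\alpha$ from the radii with $t\ge h$ is therefore at most
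\[
\frac1K\sum_{l=1}^K\frac{2r}{klh}\le\frac{2G}{k}(1+\ln K)\le\frac{2GL}{k}=\frac1{32}.
\]
By Markov's inequality, these contributions sum to more than $n/4$ with probability at most $1/8$.

Outside the two bad events, either a node is a root or \eqref{eq:lower} gives $\Re S_k\ge n/4-1/8\ge1/8$. The answer is thus yes with probability at least $\frac34\bigl(1-\frac1{128}-\frac18\bigr)>\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Consider the $O(1)$ points $b\in c+\frac r8\Z[i]$ with $|b-c|\le9r/8$. The discs $D(b,r/8)$ cover $D(c,r)$. Run $\Test(b,r/8)$ for all of them, and repeat until an answer is yes. This takes at most two rounds in expectation, and then $D(b,r/2)$ contains a root. Replace $(c,r)$ by $(b,r/2)$, and do this $h$ times in all. The centre moves by at most $\frac98(r+r/2+\cdots)<3r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
The band is the union of the $2L$ annuli $t\le|z-c|\le2t$, where $t=2^j\rho$ and $-L\le j<L$. Such an annulus is covered by the $O(1)$ discs $D(b,t/128)$ with
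\[
b\in c+\tfrac t{128}\Z[i],\qquad\tfrac{127}{128}t\le|b-c|\le\tfrac{257}{128}t .
\]
Run $\Test(b,t/128)$ once for each of these $O(L)$ discs. If an answer is yes, return $(b,s)$ with $s:=t/32$. Then $D(b,s)$ contains a root, $30s\le|b-c|\le70s$, and $q^2\rho\le s\le K\rho/64$. The probability bound is Proposition~\ref{prop:test}(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
We may take $p$ minimal, and we compute $K,K^2,K^4,\dots,K^{2^p}$ by squaring. For $0\le l\le2^p$ put $\sigma_l:=\min\{K^l\rho,\rho'\}$. Call $l$ \emph{low} if $|H(c,\sigma_l)-H(c,\rho)|\le1/2$. The index $0$ is low. If $2^p$ is not low, we find by bisection a low index $l$ such that $l+1$ is not low. Otherwise we put $l:=0$. This costs $O(p+1)$.

We claim that one of the bands around $c$ at the scales $\rho,\rho',\sigma_l,\sigma_{l+1}$ contains a root. Suppose not. By Lemma~\ref{lem:count}(a), an index $j\in\{l,l+1,2^p\}$ is then low exactly when $N(c,\sigma_j)=N(c,\rho)$. The root $\alpha$ is not in $A(c,\rho)$, so $N(c,\rho')>N(c,\rho)$. Hence $2^p$ is not low. By the choice of $l$, it follows that $N(c,\sigma_l)\ne N(c,\sigma_{l+1})$. But $\sigma_{l+1}\le K\sigma_l$, so $A(c,\sigma_l)$ contains a root, a contradiction.

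We now call $\Band$ at these four scales, and repeat until a witness is returned. This takes at most two rounds in expectation. All four scales lie in $[\rho,\rho']$, which gives the bounds on $s$.
\end{proof}

\section{Roots of Straight-line Programs}\label{sec:slp}

We first transfer Theorem~\ref{thm:main} to the Turing model.

\begin{lem}\label{lem:simulate}
Let $P\in\Z[y_1,\dots,y_r,x]$ be given by an SLP of length $\ell$, let $z_1,\dots,z_r\in\Q(i)$ be given by SLPs, and let $n\ge1$ be given in unary. Suppose that $p(x):=P(z_1,\dots,z_r,x)$ is nonconstant, has degree at most $2^n$, and has a root of modulus at most $2^{2^n}$. Then a zero-error algorithm with an oracle for $\posslp$ finds, in expected polynomial time, a point of $\Q(i)$ within $2^{-2^n}$ of a root of $p$. This point is given by appending $(\ell+n)^{O(1)}$ instructions to the SLPs for the $z_j$.
\end{lem}

\begin{proof}
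Put $Y:=2^{2^n}$. Apply Theorem~\ref{thm:main} to $f(x):=p(Yx)$ with $d=2^n$ and $\eps=Y^{-2}$, and multiply the output by $Y$. Each attempt has cost $O(n^5)$. A query is answered by running the SLP and differentiating each instruction.

The root of unity $\omega$ occurs only in $\Test$, and we avoid it as follows. Let $Z$ be the $k\times k$ cyclic shift matrix, whose eigenvalues are the powers of $\omega$. Run the SLP on the matrix $X:=cI+\rho Z$. Then $f(X)$ is singular exactly when a node is a root. Otherwise
\[
S_k(c,\rho)=\frac\rho k\operatorname{tr}\bigl(Z\,f'(X)\,f(X)^{-1}\bigr).
\]
Gaussian elimination decides singularity and evaluates this expression with $O(k^3)$ further operations in $\Q(i)$.

All real numbers in the computation are now rational. We store each as a quotient of two integers computed by one growing SLP. An arithmetic operation appends $O(1)$ instructions, and a comparison takes $O(1)$ calls to $\posslp$. Moduli are compared through their squares. The instructions of abandoned attempts are discarded.
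\end{proof}

In the two remaining proofs, $\ell$ bounds the lengths of the input programs, and
\[
D:=2^\ell,\qquad\Lambda:=2^D .
\]
We use the facts of Section~\ref{sec:bounds} throughout.

\begin{proof}[Proof of Theorem~\ref{thm:slp}]
The roots of $f$ have modulus at most $\Lambda$. Increase $n$ if necessary so that $n\ge3\ell+3$. Lemma~\ref{lem:simulate} gives a point $z$ and a root $\alpha$ with $|z-\alpha|\le2^{-2^n}\le2^{-8D^3}$.

Let $g:=\rad(f)$. If $g$ is linear, every point is an approximate zero. Otherwise we use Smale's $\gamma$-theorem~\cite[Chapter~8]{BCSS98}. It states that $z$ is an approximate zero of $g$ if $\alpha$ is a simple root and $|z-\alpha|\,\gamma\le(3-\sqrt7)/2$, where
\[
\gamma:=\sup_{j\ge2}\left|\frac{g^{(j)}(\alpha)}{j!\,g'(\alpha)}\right|^{1/(j-1)} .
\]
The quotient here is the $(j-1)$st elementary symmetric function of the numbers $1/(\alpha-\beta)$, where $\beta$ runs over the other roots of $g$. So $\gamma\le D/\min_\beta|\alpha-\beta|$.

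Let $a$ be the leading coefficient of $f$. Then $a(\alpha-\beta)$ is a nonzero algebraic integer of degree at most $D^2$, whose conjugates have modulus at most $2\Lambda^2\le\Lambda^3$. Hence $|\alpha-\beta|\ge\Lambda^{-3D^2-1}$, and $\gamma\le\Lambda^{4D^2}=2^{4D^3}$. Thus $|z-\alpha|\,\gamma\le2^{-4D^3}$, which is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
The sign of an integer $N$ is the answer to $\rootsign$ for $f_1=x_1-N$ and $g_1=x_1$. It remains to solve $\rootsign$ with an oracle for $\posslp$.

\emph{Upper bounds.} Put $B_i:=2^{(2D)^i}$ and $B:=B_t$. Suppose that $|y_j|\le2B_{i-1}$ for all $j<i$. Then the roots of $f_i(y_1,\dots,y_{i-1},x)$ have modulus at most $B_i$. Indeed, they are bounded by $\Lambda\le B_1$ if $i=1$, and by $\Lambda(2B_{i-1})^D\le B_i$ if $i\ge2$. In particular, every common zero $\alpha$ satisfies $|\alpha_i|\le B_i$.

On the polydisc of radius $2B$, each input polynomial is Lipschitz for the maximum norm, with constant
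\[
D\Lambda(2B)^{D-1}\le B^{2D}=:E .
\]

\emph{A lower bound.} Let $a_i$ be the leading coefficient of $f_i$. Put $A_0:=1$ and $A_i:=|a_i|A_{i-1}^D$, so that $A_i\le B_i$. Let $\alpha$ be a common zero. By induction on $i$, the numbers $A_i\alpha_1,\dots,A_i\alpha_i$ are algebraic integers. For the induction step, note that $A_{i-1}^Df_i(\alpha_1,\dots,\alpha_{i-1},x)$ has algebraic integer coefficients and leading coefficient $\pm A_i$.

Therefore $A_t^D\bigl(g_j(\alpha)\pm g_j(\bar\alpha)\bigr)$ is an algebraic integer of degree at most $D^{2t}$. The conjugates of $\alpha$ and $\bar\alpha$ are common zeros too. So the conjugates of this integer have modulus at most $2\Lambda B^{2D}\le B^{3D}$. It follows that each of $\Re g_j(\alpha)$ and $\Im g_j(\alpha)$ is zero or has modulus at least
\[
\frac{B^{-3D^{2t+1}}}{2A_t^D}\ge B^{-5D^{2t+1}}=:\eta .
\]

\emph{The algorithm.} Define $\delta_t:=\eta/(4E)$ and $\delta_{i-1}:=\delta_i^D/E$. Then $\delta_0\le\dots\le\delta_t<1$ and $\log\log(1/\delta_0)=O(t\ell)$. Choose $n=O(t\ell)$ with $2^{-2^n}\le\delta_0$. This implies $2^{2^n}\ge B$ and $2^n\ge D$.

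For $i=1,\dots,t$, use Lemma~\ref{lem:simulate} to compute a point $z_i$ within $\delta_0$ of a root $\zeta_i$ of $f_i(z_1,\dots,z_{i-1},x)$. By induction, $|\zeta_i|\le B_i$ and $|z_i|\le2B_i$, so the hypotheses of the lemma hold. Each call appends polynomially many instructions, and the expected total time is polynomial.

We claim that some common zero $\alpha$ satisfies $|z_i-\alpha_i|\le\delta_i$ for all $i$. Suppose that $\alpha_1,\dots,\alpha_{i-1}$ have been chosen. Since $f_i(z_1,\dots,z_{i-1},\zeta_i)=0$, the Lipschitz bound gives
\[
|f_i(\alpha_1,\dots,\alpha_{i-1},z_i)|\le E\delta_{i-1}=\delta_i^D .
\]
The polynomial $f_i(\alpha_1,\dots,\alpha_{i-1},x)$ has degree between $1$ and $D$, and its leading coefficient has modulus at least $1$. So it has a root $\alpha_i$ within $\delta_i$ of $z_i$. This proves the claim.

With $z:=(z_1,\dots,z_t)$ we obtain $|g_j(z)-g_j(\alpha)|\le\eta/4$ for all $j$. Hence $\Re g_j(\alpha)=0$ exactly when $|\Re g_j(z)|<\eta/2$, and otherwise the two real parts have the same sign. The same holds for the imaginary parts. The integer $1/\eta$ has an SLP of length $O(t\ell)$, so the oracle decides all these comparisons.
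\end{proof}

\section{Conclusion and Open Questions}

We have shown that one complex root of a black-box polynomial can be approximated at a cost polynomial in $\log d$ and $\log\log(1/\eps)$. For straight-line programs this precision identifies the root. Consequently, taking unspecified roots of exponential degree, as in $\rootsign$, is no more powerful than $\posslp$ together with randomness.

Several questions remain.
\begin{enumerate}
\item Can Theorem~\ref{thm:sign} be derandomized? We use coins both in the exclusion test and in the choice of a branch at a fork.

\item Does \emph{every} root of an SLP have approximations of doubly exponential accuracy given by short SLPs? Our argument needs the freedom to choose a branch. A positive answer for real roots would place the existence of a real root in $\mathrm{NP}^{\posslp}$. It is open whether that problem is complete for the existential theory of the reals~\cite[Problem A-Open1]{SCM24}.

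\item Is the product $\log d\cdot\log\log(1/\eps)$ in Theorem~\ref{thm:main} necessary? We have not tried to optimize the additive term $\log^5d$.

\item What is the complexity of finding a common zero of two plane curves given by SLPs, when the system is not triangular?
\end{enumerate}

\end{document}
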